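\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setenumerate[1]{label=\textup{(\roman*)}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\wh}{\widehat}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\ve}{\varepsilon}
\newcommand{\EE}{\mathcal{E}(\mathbb{R})}
\newcommand{\NE}{\mathcal{NE}(\mathbb{R})}
\newcommand{\boS}{\mathcal{S}}
\newcommand{\boR}{\mathcal{R}}
\newcommand{\Emin}{E_{\min}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Res}{Res}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

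\begin{document}
\title{Dark solitons of nonlocal 1D Gross--Pitaevskii equations:\\
a short proof of existence and stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of de Laire and Mennuni on the
existence and orbital stability of traveling waves for one-dimensional nonlocal
Gross--Pitaevskii equations. Once the momentum and the modulus are fixed, the phase of
least energy is explicit. This leaves an unconstrained problem for one real function,
whose compactness follows from a single weak limit. The argument needs fewer hypotheses
than the original one.

We also show that two of the original stability assertions require a sign condition on
the momentum when the interaction is a Dirac mass, and only in that case.
\end{abstract}

\noindent{\em Keywords:} nonlocal Gross--Pitaevskii equation, dark solitons,
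minimization at fixed momentum, orbital stability.

\section{Introduction}
\subsection{The problem}
This paper deals with the nonlocal Gross--Pitaevskii equation
\begin{equation}\label{ngp}\tag{NGP}
i\partial_t\Psi=\partial_{xx}\Psi+\Psi\,\big(\W*(1-|\Psi|^2)\big),\qquad (x,t)\in\R^2,
\end{equation}
for complex fields such that $|\Psi|\to1$ as $|x|\to\infty$. It models a Bose gas whose
particles interact through the real even distribution $\W$. Its nonconstant traveling
waves $u(x-ct)$ are called dark solitons, and their profiles solve
\begin{equation}\label{tw}\tag{TW$_c$}
icu'+u''+u\,\big(\W*(1-|u|^2)\big)=0 .
\end{equation}
The natural setting is given by the spaces
\[
\EE=\{v\in H^1_{\rm loc}(\R):\ v',\,1-|v|^2\in L^2(\R)\},\qquad
\NE=\{v\in\EE:\ \inf|v|>0\}.
\]
Their elements are bounded and continuous, with modulus tending to $1$ at infinity. We
write $\rho=|v|$ and $\eta=1-\rho^2$, and $v=\rho e^{i\theta}$ if $v\in\NE$. The $L^2$
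norm is denoted by $\norm{\cdot}$, and we set $\langle z,w\rangle=\Re(z\bar w)$ and
$B(f,g)=\int(\W*f)g$. The energy on $\EE$ and the momentum on $\NE$ are
\begin{equation}\label{Ep}
E(v)=\frac12\norm{v'}^2+\frac14B(\eta,\eta),\qquad
p(v)=-\frac12\int_\R\Big\langle iv',\frac{v}{|v|^2}\Big\rangle\eta
=\frac12\int_\R\eta\theta'.
\end{equation}

For the contact interaction $\W=\delta_0$, \eqref{tw} is an integrable ODE. If
$0<c<\sqrt2$, its nonconstant solutions in $\EE$ are exactly the functions
$e^{i\alpha}u_c(\cdot-z)$, $\alpha,z\in\R$, where
\begin{equation}\label{uc}
u_c(x)=\sqrt{1-\frac{c^2}2}\,\tanh\Big(\frac{\sqrt{2-c^2}}2\,x\Big)-\frac{ic}{\sqrt2},
\qquad E(u_c)=\frac{(2-c^2)^{3/2}}3 ;
\end{equation}
see \cite{BGS}. For nonlocal potentials, de Laire and Mennuni \cite{dLM} obtained stable
dark solitons by minimizing $E$ at fixed $p$. De Laire and L\'opez-Mart\'inez
\cite{dLLM1,dLLM2} then constructed solitons of prescribed speed for wider classes of
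potentials, by methods that do not give stability. Later works at fixed momentum, such as
\cite{dLGS,LM,MM}, concern local equations. We know of no second proof of the theorem
in \cite{dLM}, and our purpose is to give a short one.

\subsection{Assumptions on $\W$}
With the convention $\hat f(\xi)=\int e^{-ix\xi}f(x)\,dx$, the hypotheses of \cite{dLM}
are as follows.
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item\label{H1} $\wh\W$ is even, bounded and nonnegative. It is continuous at $0$, where
it equals $1$.
\item\label{H2} $\wh\W\in C^3_b(\R)$, $(\wh\W)''(0)>-1$, and $\wh\W(\xi)\ge1-\xi^2/2$ for
$|\xi|<2$.
\item\label{H3} $\wh\W$ extends meromorphically to the upper half-plane. Its poles there
are simple and of the form $i\tau_j$, with $\tau_j>0$ and $i\Res(\wh\W,i\tau_j)\le0$.
There are rectifiable curves $\Gamma_m$ in this half-plane, avoiding the poles and going
to infinity, such that $[-m,m]\cup\Gamma_m$ is a positively oriented Jordan curve and
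$\operatorname{length}(\Gamma_m)\sup_{z\in\Gamma_m}|\wh\W(z)|\,|z|^{-4}\to0$.
\end{enumerate}
The normalization $\wh\W(0)=1$ makes the speed of sound equal to $\sqrt2$. Of \ref{H1}
and \ref{H2} we only use the following consequence, \emph{which is assumed throughout}:
for some $K\ge0$,
\begin{equation}\label{W}
\wh\W\text{ is even and bounded, and }\
(1-\xi^2/2)^+\le\wh\W(\xi)\le1+K|\xi|\ \text{ a.e.}
\end{equation}
In particular, convolution with $\W$ is bounded on $L^2$ and on $H^1$, and $B$ is a
bounded, symmetric, nonnegative form on $L^2(\R;\R)$.

\subsection{Main results}
For $\q\ge0$, let
\[
\Emin(\q)=\inf\{E(v):v\in\NE,\ p(v)=\q\},
\]
and let $\boS_\q$ be the set of minimizers. As in \cite{dLM}, put
\[
\q_*=\sup\{\q>0:\ \text{every }v\in\EE\text{ with }E(v)\le\Emin(\q)\text{ lies in }\NE\}.
\]
The first statement is \cite[Theorem~1]{dLM}, where the bound obtained is $\q_*>0.027$.

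\begin{mainthm}\label{thm:existence}
Under \ref{H1}--\ref{H3}, we have $\q_*\ge1/16$, and each $\q\in(0,\q_*)$ is the momentum
of a nonconstant solution $u\in\NE$ of \eqref{tw}, with $c\in(0,\sqrt2)$.
\end{mainthm}

It follows at once from the next two theorems. The first one contains all that we need
to know about the minimizing curve.

\begin{mainthm}\label{thm:curve}
Assume \eqref{W}.
\begin{enumerate}
\item $\Emin$ is continuous and nondecreasing on $[0,\infty)$. It satisfies
$\Emin(\q)<\sqrt2\q$ for every $\q>0$, and $\Emin(\q)/\q\to\sqrt2$ as $\q\to0^+$.
Moreover, $\q_*\ge1/16$.
\item Under \ref{H3}, $\Emin$ is concave.
\item If $\Emin$ is concave, then $\Emin(\lambda\q)>\lambda\Emin(\q)$ for all $\q>0$ and
$\lambda\in(0,1)$.
\end{enumerate}
\end{mainthm}

Every $\Psi_0\in\EE$ generates a unique global solution $\Psi$ of \eqref{ngp}
(Proposition~\ref{prop:cauchy}). Stability is measured with the pseudometric $d$ and the
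metrics $d_A$, $A>0$, given by
\[
d(u,v)=\norm{u'-v'}+\norm{\,|u|-|v|\,},\qquad
d_A(u,v)=d(u,v)+\norm{u-v}_{L^\infty(-A,A)}.
\]
We abbreviate $D_A(u)=\inf_{y\in\R}d_A(u(\cdot-y),\boS_\q)$, so that
$d(u,\boS_\q)\le D_A(u)$. The main result corresponds to \cite[Theorem~4]{dLM}.

\begin{mainthm}\label{thm:main}
Assume \eqref{W} and that $\Emin$ is concave. Let $\q\in(0,\q_*)$.
\begin{enumerate}
\item The set $\boS_\q$ is not empty. Each of its elements solves \eqref{tw} with a speed
$c\in(0,\sqrt2)$ lying between the one-sided derivatives,
$\Emin^+(\q)\le c\le\Emin^-(\q)$. These speeds tend to $\sqrt2$ as $\q\to0^+$.
\item Given $\ve,A>0$, there is $\delta>0$ such that, for every $\Psi_0\in\EE$ with
$d(\Psi_0,\boS_\q)\le\delta$,
\begin{equation}\label{stab-d}
\sup_{t\in\R}d(\Psi(t),\boS_\q)\le\ve,
\end{equation}
and, unless both $\W=\delta_0$ and $p(\Psi_0)<0$,
\begin{equation}\label{stab-dA}
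\sup_{t\in\R}D_A(\Psi(t))\le\ve .
\end{equation}
\end{enumerate}
\end{mainthm}

Since $d\le d_A$, \eqref{stab-dA} includes the orbital stability for $d_A$. We do not
need the additional hypothesis of \cite{dLM} that convolution with $\W$ be bounded on
$L^3$.

The exception in (ii) does not appear in \cite{dLM}, but it is necessary. By \eqref{uc},
$d(\bar u_c,u_c)=0$ while $p(\bar u_c)=-p(u_c)$. Hence $p$ is not continuous for $d$,
contrary to \cite[Lemma~5.5]{dLM}. The appendix shows that for $\W=\delta_0$ and negative
momentum, \eqref{stab-dA} fails, even for data that are $d_A$-close to $\boS_\q$. Data
that are $d_A$-close to one \emph{fixed} soliton $u_c$, as in \cite{BGS}, have positive
momentum and are covered by the theorem.

Our proof starts by minimizing over the phase, which gives
\begin{equation}\label{reduction}
\Emin(\q)=\inf_\rho\Big(E(\rho)+\frac{2\q^2}{N(\rho)}\Big),\qquad
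N(\rho)=\int_\R\Big(\frac1\rho-\rho\Big)^2 .
\end{equation}
There is no constraint left, and $\rho$ ranges over an open subset of $1+H^1(\R)$. We can
therefore subtract a weak limit instead of cutting functions in space, and the nonlocal
term splits like any bounded quadratic form. This replaces the localized energy and
momentum, the approximation and gluing lemmas and the decomposition into several bumps
in \cite{dLM}. A dilation of an arbitrary bump replaces the Korteweg--de Vries expansion,
whose finer information on $\Emin$ is not needed. Finally, the speed is explicit:
$c=4\q/N(\rho)$.

The two-step minimization is borrowed from the theory of water waves, where it is due to
Buffoni \cite{Buffoni} (see also \cite{BGSW}). The fixed-speed counterpart
$E(\rho)-c^2N(\rho)/8$ of \eqref{reduction} is the mountain pass functional of
\cite{dLLM1}. The compactness argument is of the type introduced by Brezis and Lieb
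\cite{BL} and Lions \cite{Lions}, and stability is deduced as in Cazenave and Lions
\cite{CL}. From \cite{dLM} we keep the idea of Lemma~\ref{lem:apriori} and the reflection
and residue arguments for concavity, which originate with Lopes and Mari\c s \cite{LoMa}.
All of these steps are proved below.

Section~\ref{sec:apriori} contains the a priori estimates and \eqref{reduction}.
Theorem~\ref{thm:curve} is proved in Section~\ref{sec:curve}. Compactness and stability
occupy Sections~\ref{sec:compact} and~\ref{sec:stability}, and Section~\ref{sec:euler}
concludes the proof of Theorem~\ref{thm:main}.

\section{A priori estimates}\label{sec:apriori}

\begin{lem}\label{lem:apriori}
Let $v\in\EE$ and $h=\norm{\eta}_{L^\infty}$. Then $E(\rho)\le E(v)$ and
\begin{equation}\label{apriori}
\norm{\eta}^2\le4(1+h)E(\rho),\qquad h^2\le4\sqrt2\,(1+h)E(\rho).
\end{equation}
Consequently, if $E(v)\le M$, then $h^2+\norm\eta^2+\norm{\rho-1}_{H^1}^2\le C(M)E(v)$.
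\end{lem}

\begin{proof}
The first claim follows from $|\rho'|\le|v'|$. Since $\eta'=-2\rho\rho'$, we have
$\norm{\eta'}^2\le4(1+h)\norm{\rho'}^2\le8(1+h)E(\rho)$. By \eqref{W} and Plancherel's
theorem,
\[
\norm\eta^2\le B(\eta,\eta)+\tfrac12\norm{\eta'}^2
\le B(\eta,\eta)+2(1+h)\norm{\rho'}^2\le4(1+h)E(\rho).
\]
To finish, use $h^2\le\norm\eta\,\norm{\eta'}$ and $|\rho-1|\le|\eta|$.
\end{proof}

Let $\boR=\{\rho\in1+H^1(\R;\R):\rho>0,\ \rho\not\equiv1\}$. For $\rho\in\boR$ and
$\q>0$, set
\[
k(\rho)=\frac1\rho-\rho=\frac\eta\rho,\qquad N(\rho)=\norm{k(\rho)}^2,\qquad
J_\q(\rho)=E(\rho)+\frac{2\q^2}{N(\rho)}.
\]

\begin{lem}\label{lem:reduction}
If $v=\rho e^{i\theta}\in\NE$ and $p(v)=\q>0$, then $\rho\in\boR$ and
\begin{equation}\label{identity}
E(v)=J_\q(\rho)+\frac12\Big\|\rho\theta'-\frac{2\q}{N(\rho)}k(\rho)\Big\|^2 .
\end{equation}
We have $\Emin(\q)=\inf_\boR J_\q$, and $\rho e^{i\theta}\in\boS_\q$ if and only if
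$\rho$ minimizes $J_\q$ and
\begin{equation}\label{phase}
\theta'=\frac c2\Big(\frac1{\rho^2}-1\Big),\qquad\text{where } c=\frac{4\q}{N(\rho)}.
\end{equation}
Moreover, for all $\rho\in\boR$,
\begin{equation}\label{lower}
J_\q(\rho)\ge\sqrt2\,\q\,(1-\norm\eta_{L^\infty}).
\end{equation}
\end{lem}

\begin{proof}
We have $E(v)=E(\rho)+\frac12\norm{\rho\theta'}^2$ and $2\q=\int k(\rho)\,\rho\theta'$.
Thus \eqref{identity} is Pythagoras' theorem for the projection of $\rho\theta'$ on the
line spanned by $k(\rho)$. Conversely, for any $\rho\in\boR$, the phase \eqref{phase}
gives a function in $\NE$ with momentum $\q$ and energy $J_\q(\rho)$. This proves the
statements on $\Emin$ and $\boS_\q$.

In \eqref{lower} we may suppose that $h=\norm\eta_{L^\infty}<1$. By \eqref{apriori},
\[
N(\rho)\le\frac{\norm\eta^2}{1-h}\le4\,\frac{1+h}{1-h}\,E(\rho)\le\frac{4E(\rho)}{(1-h)^2},
\]
so that $J_\q(\rho)\ge2\q\sqrt{2E(\rho)/N(\rho)}\ge\sqrt2\,\q(1-h)$.
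\end{proof}

\section{The minimizing curve}\label{sec:curve}

\begin{proof}[Proof of Theorem~\ref{thm:curve}\,\textup{(i)}]
Fix $\q>0$ and a nonnegative $f\in C_c^\infty(\R)$ with $\int f^2=\mu:=2\sqrt2\,\q$. For
small $t>0$, define $\rho\in\boR$ by $\eta(x)=tf(t^2x)$. Then $\norm{\rho'}^2=O(t^4)$
and, using \eqref{W},
\[
B(\eta,\eta)=\frac1{2\pi}\int\wh\W(t^2\xi)|\hat f(\xi)|^2d\xi\le\mu+O(t^2),\qquad
N(\rho)\ge\int(\eta^2+\eta^3)=\mu+t\int f^3 .
\]
Hence, for $t$ small enough,
\[
\Emin(\q)\le\frac\mu4+\frac{2\q^2}{\mu+t\int f^3}+O(t^2)
=\sqrt2\,\q-\frac t4\int f^3+O(t^2)<\sqrt2\,\q .
\]
If $\q\le1$ and $J_\q(\rho)\le\sqrt2\q$, then $\norm\eta_{L^\infty}\le C\sqrt\q$ by
Lemma~\ref{lem:apriori}. So \eqref{lower} gives $\Emin(\q)\ge\sqrt2\q(1-C\sqrt\q)$, and
$\Emin(\q)/\q\to\sqrt2$ as $\q\to0^+$.

For $0<s<\q$ we have $J_s\le J_\q\le(\q/s)^2J_s$. Together with $\Emin(0)=0$, this shows
that $\Emin$ is nondecreasing and continuous on $[0,\infty)$. Finally, if $v\in\EE$ and
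$\inf|v|=0$, then $h\ge1$ in \eqref{apriori}, and $E(v)\ge\sqrt2/16>\Emin(1/16)$.
Therefore $\q_*\ge1/16$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curve}\,\textup{(ii)}]
Write $\check g(x)=g(-x)$. Hypothesis \ref{H3} is used only to show that
\begin{equation}\label{reflection}
B(g,\check g)\le0\quad\text{for all real }g\in L^2(\R)\text{ vanishing on }(-\infty,0),
\end{equation}
which is a reformulation of the weaker condition (H3') of \cite{dLM}. By density we may
take $g\in C_c^\infty(0,\infty)$. The entire function $L(z)=\int e^{ixz}g(x)\,dx$ is real
on the imaginary axis, and $|L(z)|\le\norm{g''}_{L^1}|z|^{-2}$ for $\Im z\ge0$. The
integral of $\wh\W L^2$ over $\Gamma_m$ thus tends to $0$. Summing over the poles
enclosed by $[-m,m]\cup\Gamma_m$, we get
\[
B(g,\check g)=\frac1{2\pi}\int_\R\wh\W L^2
=\lim_{m\to\infty}\sum_j i\Res(\wh\W,i\tau_j)\,L(i\tau_j)^2\le0 .
\]

Now let $\rho\in\boR$ and $\lambda\in(0,1)$. After a translation,
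$\int_0^\infty k(\rho)^2=\lambda N(\rho)$. The functions $\rho_\pm(x)=\rho(\pm|x|)$ then
belong to $\boR$, with $N(\rho_+)=2\lambda N(\rho)$ and $N(\rho_-)=2(1-\lambda)N(\rho)$.
Setting $g_\pm(x)=\eta(\pm x)\mathbf 1_{x>0}$, we have $\eta=g_++\check g_-$ and
$1-\rho_\pm^2=g_\pm+\check g_\pm$. Since $B$ is symmetric and invariant under reflection,
\[
E(\rho_+)+E(\rho_-)-2E(\rho)=\tfrac12B(g_+-g_-,\check g_+-\check g_-)\le0 .
\]
It follows that $J_{2\lambda\q}(\rho_+)+J_{2(1-\lambda)\q}(\rho_-)\le2J_\q(\rho)$, whence
$\Emin(2\lambda\q)+\Emin(2(1-\lambda)\q)\le2\Emin(\q)$. Being continuous and midpoint
concave, $\Emin$ is concave.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curve}\,\textup{(iii)}]
Concavity and $\Emin(0)=0$ give $\Emin(\lambda\q)\ge\lambda\Emin(\q)$, with equality only
if $\Emin$ is linear on $[0,\q]$. In that case its slope would be both equal to and
smaller than $\sqrt2$, by~(i).
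\end{proof}

\section{Compactness of minimizing sequences}\label{sec:compact}

In this section and the next we fix $\q\in(0,\q_*)$. Instead of concavity, we only assume
its consequence
\begin{equation}\label{strict}
\Emin(\lambda\q)>\lambda\Emin(\q)\quad\text{for all }\lambda\in(0,1).
\end{equation}

\begin{thm}\label{thm:compact}
Let $u_n\in\NE$ satisfy $p(u_n)\to\q$ and $E(u_n)\to\Emin(\q)$. Then there are
$v\in\boS_\q$ and real numbers $x_n,\alpha_n$ such that, along a subsequence,
$d_A(e^{i\alpha_n}u_n(\cdot+x_n),v)\to0$ for all $A>0$.
\end{thm}

The condition $\q<\q_*$ enters through the following lemma.

\begin{lem}\label{lem:nu}
There is $\nu\in(0,1)$ such that $|v|\ge\nu$ for every $v\in\EE$ with
$E(v)\le\Emin(\q)+\nu$.
\end{lem}

\begin{proof}
Otherwise, taking moduli and translating, we find $\rho_n\ge0$ with $\rho_n(0)\to0$ and
$\limsup E(\rho_n)\le\Emin(\q)$. By Lemma~\ref{lem:apriori}, a subsequence of $\rho_n-1$
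converges weakly in $H^1$ and locally uniformly to some $\rho-1$, and
$1-\rho_n^2\rightharpoonup1-\rho^2$ in $L^2$. Bounded nonnegative quadratic forms are
weakly lower semicontinuous, so $E(\rho)\le\Emin(\q)$. As $\rho(0)=0$ and $\Emin$ is
nondecreasing, this contradicts $\q<\q_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
Write $u_n=\rho_ne^{i\theta_n}$ and $\q_n=p(u_n)$. By Lemmas~\ref{lem:apriori}
and~\ref{lem:nu}, $\rho_n-1$ is bounded in $H^1$ and $\rho_n\ge\nu$ for large $n$. By
\eqref{identity}, \eqref{lower} and Theorem~\ref{thm:curve}\,(i),
\[
\liminf_{n\to\infty}\norm{1-\rho_n^2}_{L^\infty}\ge1-\frac{\Emin(\q)}{\sqrt2\,\q}>0 .
\]
Translate and rotate $u_n$ so that $|1-\rho_n^2|$ is maximal at $0$ and $\theta_n(0)=0$.
Along a subsequence, $\rho_n-\rho\to0$ weakly in $H^1$ and locally uniformly, and
$N(\rho_n)\to M<\infty$. Here $\rho\ge\nu$ and $\rho(0)\ne1$, so $\rho\in\boR$.

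Consider the remainder $\sigma_n=1+\rho_n-\rho$. Outside a fixed compact interval we have
$|\rho-1|\le\nu/2$, and on that interval $\sigma_n\to1$ uniformly. Hence
$\sigma_n\ge\nu/2$ for large $n$. By dominated convergence, $e_n=(\rho-1)(\sigma_n-1)$
tends to $0$ in $L^2$. Now $\rho_n'=\rho'+\sigma_n'$ and
\[
1-\rho_n^2=(1-\rho^2)+(1-\sigma_n^2)-2e_n,\qquad
k(\rho_n)=k(\rho)+k(\sigma_n)+\frac{\rho+\sigma_n}{\rho\,\sigma_n\rho_n}\,e_n .
\]
The functions $\sigma_n'$, $1-\sigma_n^2$ and $k(\sigma_n)$ tend weakly to $0$ in $L^2$.
Expanding the quadratic forms, we obtain
\begin{equation}\label{split}
E(\rho_n)=E(\rho)+E(\sigma_n)+o(1),\qquad N(\rho_n)=N(\rho)+N(\sigma_n)+o(1).
\end{equation}

Thus $N(\rho)=\lambda M$ and $N(\sigma_n)\to(1-\lambda)M$ for some $\lambda\in(0,1]$. If
$\lambda<1$, then \eqref{split} gives
\[
E(u_n)\ge J_{\q_n}(\rho_n)=J_{\lambda\q}(\rho)+J_{(1-\lambda)\q}(\sigma_n)+o(1).
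\]
In the limit, $\Emin(\q)\ge\Emin(\lambda\q)+\Emin((1-\lambda)\q)$, which contradicts
\eqref{strict}. So $\lambda=1$, and \eqref{identity} becomes
\[
E(u_n)=J_\q(\rho)+E(\sigma_n)
+\frac12\Big\|\rho_n\theta_n'-\frac{2\q_n}{N(\rho_n)}k(\rho_n)\Big\|^2+o(1).
\]
The left-hand side tends to $\Emin(\q)\le J_\q(\rho)$. Therefore $\rho$ minimizes $J_\q$,
and the next two terms tend to $0$. By Lemma~\ref{lem:apriori},
$\rho_n-\rho=\sigma_n-1\to0$ in $H^1$. It follows that $\theta_n'\to\theta'$ in $L^2$,
where $\theta$ is defined by \eqref{phase} and $\theta(0)=0$. Then
$v=\rho e^{i\theta}\in\boS_\q$, $u_n\to v$ locally uniformly, and
$u_n'=(\rho_n'+i\rho_n\theta_n')e^{i\theta_n}\to v'$ in $L^2$ by dominated convergence.
\end{proof}

\section{Stability}\label{sec:stability}

We first solve the Cauchy problem by the usual decomposition $\Psi=\phi+w$ (compare
\cite{dL,dLM}). Continuity in time refers to the distance
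$d(u,v)+\norm{u-v}_{L^2+L^\infty}$ on $\EE$.

\begin{prop}\label{prop:cauchy}
For each $\Psi_0\in\EE$, equation \eqref{ngp} has a unique solution $\Psi\in C(\R,\EE)$
with $\Psi(0)=\Psi_0$. Its energy is constant, and so is its momentum on any time
interval where $\Psi$ does not vanish.
\end{prop}

\begin{proof}
Let $\phi$ be a mollification of $\Psi_0$. Then $\phi$ is bounded, $\phi'\in H^2$,
$\Psi_0-\phi\in H^1$ and $1-|\phi|^2\in H^1$. For $\Psi=\phi+w$, the equation reads
\[
iw_t=w''+F(w),\qquad F(w)=\phi''+(\phi+w)\big(\W*(1-|\phi+w|^2)\big).
\]
The space $H^1$ is an algebra, on which multiplication by $\phi$ and convolution with
$\W$ are bounded. So $F:H^1\to H^1$ is Lipschitz on bounded sets. For such an $F$, the
standard semilinear theory \cite[Section~4.3]{CH} gives a unique maximal solution
$w\in C(I,H^1)$ of Duhamel's formula. It is global unless $\norm{w}_{H^1}$ blows up in
finite time, it depends continuously on $w(0)$, and it lies in $C(I,H^3)\cap C^1(I,H^1)$
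if $w(0)\in H^3$.

For $w(0)\in H^3$ we have $\frac d{dt}E(\Psi)=-\int\langle i\Psi_t,\Psi_t\rangle=0$ and,
as long as $\Psi$ does not vanish,
\[
\frac d{dt}p(\Psi)=\frac12\int(\eta_t\theta'-\eta'\theta_t)
=-\int\langle\Psi',i\Psi_t\rangle
=-\int\langle\Psi',\Psi''\rangle+\frac12B(\eta,\eta')=0,
\]
because $\wh\W$ is even. Both laws extend to $w(0)\in H^1$ by continuous dependence.
Lemma~\ref{lem:apriori} then bounds $\norm{w'}$ and $\norm{F(w)}$ on $I$, and Duhamel's
formula yields $\norm{w(t)}\le C(1+|t|)$. Hence $I=\R$.

Finally, if $\Psi\in C(\R,\EE)$ is any solution with datum $\Psi_0$, then
$\Psi(\W*\eta)\in C(\R,H^1)$. By uniqueness for the linear Schr\"odinger equation in
tempered distributions, $\Psi-\phi$ is given by Duhamel's formula. It thus lies in
$C(\R,H^1)$ and equals $w$.
\end{proof}

\begin{thm}\label{thm:stab}
Let $\Psi_n$ be solutions of \eqref{ngp} with $E(\Psi_n(0))\to\Emin(\q)$. If
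$p(\Psi_n(0))\to\q$, then $\sup_tD_A(\Psi_n(t))\to0$. If $p(\Psi_n(0))\to-\q$, then
$\sup_tD_A(\overline{\Psi_n(t)})\to0$.
\end{thm}

\begin{proof}
For large $n$, conservation of energy and Lemma~\ref{lem:nu} show that $\Psi_n$ never
vanishes, so its momentum is conserved too. Given any times $t_n$,
Theorem~\ref{thm:compact} applies to every subsequence of $\Psi_n(t_n)$, respectively of
$\overline{\Psi_n(t_n)}$. The result follows, since $D_A$ is invariant under translations
and constant changes of phase.
\end{proof}

\section{Euler--Lagrange equations and proof of Theorem~\ref{thm:main}}\label{sec:euler}

\begin{lem}\label{lem:euler}
Let $\q>0$. Every $v=\rho e^{i\theta}\in\boS_\q$ solves \eqref{tw} with
$c=4\q/N(\rho)>0$.
\end{lem}

\begin{proof}
Since $\rho$ minimizes $J_\q$ on the open set $\boR$, it is a critical point of
$E-\frac{c^2}8N$. Thus
\[
\rho''+\rho\,(\W*\eta)=\frac{c^2}4\Big(\frac1{\rho^3}-\rho\Big)=\rho\theta'(\theta'+c),
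\]
where the second equality comes from \eqref{phase}. Also $\rho^2(\theta'+c/2)=c/2$.
Hence
\[
e^{-i\theta}\big(icv'+v''+v(\W*\eta)\big)
=\rho''+\rho(\W*\eta)-\rho\theta'(\theta'+c)
+\frac i\rho\big(\rho^2(\theta'+c/2)\big)'=0.\qedhere
\]
\end{proof}

To pass from Theorem~\ref{thm:stab} to stability for $d$, we must identify the functions
at $d$-distance zero from a minimizer.

\begin{lem}\label{lem:line}
Let $\q>0$ and $v\in\boS_\q$. If $|v+a|\equiv|v|$ for some $a\in\C\setminus\{0\}$, then
$p(v+a)=-\q$ and $\W=\delta_0$.
\end{lem}

\begin{proof}
Rotating $v$ and $a$, we may assume that $a=-2ib$ with $b>0$. The hypothesis then means
that $v=f+ib$ with $f$ real. So $v+a=\bar v$, which has momentum $-\q$. Formula
\eqref{phase} and the imaginary part of \eqref{tw} read
\[
-bf'=\frac c2\,\eta=\frac c2(1-b^2-f^2),\qquad cf'+b\,\W*\eta=0 .
\]
Therefore $\W*\eta=\frac{c^2}{2b^2}\eta$. The bounded nonconstant solutions of the first
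equation are $\tanh$ profiles, so $\eta\not\equiv0$ decays exponentially. Thus $\hat\eta$
is analytic and has isolated zeros. It follows that $\wh\W$ is a.e.\ constant, and this
constant is $1$ by \eqref{W}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Condition \eqref{strict} holds by Theorem~\ref{thm:curve}\,(iii), so
$\boS_\q\ne\emptyset$ by Theorem~\ref{thm:compact}. Let $\rho e^{i\theta}\in\boS_\q$, and
let $c>0$ be the speed given by Lemma~\ref{lem:euler}. The parabola $s\mapsto J_s(\rho)$
lies above $\Emin$ and touches it at $s=\q$, where its slope is $c$. Together with
concavity, this gives
\[
\frac{\Emin(2\q)-\Emin(\q)}\q\le\Emin^+(\q)\le c\le\Emin^-(\q)\le\frac{\Emin(\q)}\q<\sqrt2 .
\]
By Theorem~\ref{thm:curve}\,(i), the leftmost term tends to $\sqrt2$ as $\q\to0^+$.

(ii) Let $\Psi_n$ be solutions whose initial data $u_n$ satisfy $d(u_n,v_n)\to0$, with
$v_n\in\boS_\q$. It suffices to show that the relevant suprema tend to $0$ along a
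subsequence. They are invariant under translations and rotations of the data. Applying
Theorem~\ref{thm:compact} to $v_n$, we may therefore assume that $d(u_n,v)\to0$ for a
fixed $v\in\boS_\q$.

The functions $|u_n|-|v|$ are bounded in $H^1$ and tend to $0$ in $L^2$, hence uniformly.
So $u_n'\to v'$ and $1-|u_n|^2\to1-|v|^2$ in $L^2$, and $E(u_n)\to\Emin(\q)$. Along a
subsequence, $u_n\to v+a$ locally uniformly, for a constant $a$ such that $|v+a|=|v|$.
Then $u_n/|u_n|^2$ converges pointwise and boundedly, and \eqref{Ep} gives
$p(u_n)\to p(v+a)$.

If $a=0$, Theorem~\ref{thm:stab} yields \eqref{stab-dA}, and hence \eqref{stab-d}. If
$a\ne0$, then $\W=\delta_0$ and $p(u_n)\to-\q$ by Lemma~\ref{lem:line}, so only
\eqref{stab-d} is at stake. By Theorem~\ref{thm:stab}, the $d$-distance from $\Psi_n(t)$
to $\{\bar w:w\in\boS_\q\}$ tends to $0$ uniformly in $t$. Each $w\in\boS_\q$ has the form
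$e^{i\alpha}u_c(\cdot-z)$, so that $d(\bar w,e^{-2i\alpha}w)=0$ by \eqref{uc}. This
proves \eqref{stab-d}.
\end{proof}

\begin{rem}
Existence and stability used concavity only through \eqref{strict}. By
Theorem~\ref{thm:curve}\,(i), for each $\ell<\sqrt2$ close to $\sqrt2$ there is a least
$\q>0$ with $\Emin(\q)=\ell\q$. It satisfies \eqref{strict}, and it tends to $0$ as
$\ell\to\sqrt2$. So \eqref{W} alone provides uncountably many momenta for which
$\boS_\q$ is a nonempty set of traveling waves, stable in the sense of
Theorem~\ref{thm:main}\,(ii).
\end{rem}

\appendix
\section{Appendix}

The following result shows that the exception in Theorem~\ref{thm:main}\,(ii) cannot be
removed. It plays no role in the proofs above.

\begin{prop}
Let $\W=\delta_0$, $\q\in(0,\q_*)$ and $A>0$.
\begin{enumerate}
\item There is $\Psi_0\in\NE$ with $d(\Psi_0,\boS_\q)=0$ and $D_A(\Psi_0)>0$.
\item There are solutions $\Psi_n$ with $d_A(\Psi_n(0),\boS_\q)\to0$ and
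$\liminf D_A(\Psi_n(n))>0$.
\end{enumerate}
\end{prop}

\begin{proof}
By Theorem~\ref{thm:main} and \eqref{uc}, $\boS_\q=\{e^{i\alpha}u_c(\cdot-z)\}$ for a
single speed $c=\sqrt2\sin\beta$, with $0<\beta<\pi/2$. The quotient $u_c/\bar u_c$ tends
to $e^{2i\beta}$ at $-\infty$. Its values lie in $\{e^{is}:2\beta\le s\le2\pi-2\beta\}$,
at positive distance from the arc $\Lambda=\{e^{is}:0\le s\le\beta\}$.

We claim that $\liminf D_A(w_n)>0$ whenever $w_n\in\EE$ and
\begin{equation}\label{criterion}
w_n/\bar u_c\to1\ \text{ locally uniformly},\qquad
\operatorname{dist}(w_n/\bar u_c,\Lambda)\to0\ \text{ uniformly}.
\end{equation}
If not, along a subsequence there are $v_n=e^{i\alpha_n}u_c(\cdot-z_n)$ and points $y_n$
with $d(w_n,v_n)\to0$ and $(w_n-v_n)(y_n)\to0$. Comparing moduli on bounded intervals
gives $z_n\to0$. Since $w_n'\to\bar u_c'=u_c'$ as distributions, we then get
$e^{i\alpha_n}\to1$. So $(w_n/\bar u_c-u_c/\bar u_c)(y_n)\to0$, which is impossible. The
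choice $w_n=\bar u_c$ proves (i).

For (ii) we place, far from $\bar u_c$, a wide phase bump of height $2\beta$, which
splits into two sound waves of height $\beta$. Take $\chi\in C_c^\infty(-1,1)$ with
$0\le\chi\le\chi(0)=2\beta$, and let $\Phi$ be the solution with datum $e^{i\chi(x/n)}$.
Then $\Phi-1\in C(\R,H^3)\cap C^1(\R,H^1)$ and $E(\Phi)=O(1/n)$. By
Lemma~\ref{lem:apriori}, for large $n$ we can write $\Phi=\rho e^{i\theta}$, and
$\norm\eta_{L^\infty}$, $\norm\eta$, $\norm{\rho'}$, $\norm{\theta'}$ are $O(n^{-1/2})$
uniformly in time. The equation becomes $\eta_t=-2(\rho^2\theta')'$ and
$\theta_t+\eta=\theta'^2-\rho''/\rho$. With $\zeta=-2\int_0^t\rho^2\theta'\,ds$, so that
$\zeta'=\eta$, this gives
\[
(\partial_t\pm\sqrt2\,\partial_x)\Big(\theta\pm\frac\zeta{\sqrt2}\Big)
=\Big(\theta'^2-\frac{\rho'^2}{\rho^2}\pm\sqrt2\,\eta\theta'\Big)
-\Big(\frac{\rho'}\rho\Big)'.
\]
On the right, the first bracket is $O(n^{-1})$ in $L^1$ and the second is $O(n^{-1/2})$
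in $L^2$. Mollifying in $x$ at scale $\sqrt n$ thus makes the right-hand side uniformly
$O(n^{-5/4})$, and changes $\theta$ by $O(n^{-1/4})$. Integrating along the
characteristics and adding the two equations, we find
\[
\theta(x,n)=\tfrac12\chi(x/n-\sqrt2)+\tfrac12\chi(x/n+\sqrt2)+O(n^{-1/4}).
\]
The two bumps have disjoint supports, so
$\operatorname{dist}(\Phi(x,n),\Lambda)=O(n^{-1/4})$ uniformly in $x$.

Next, $U(x,t)=\bar u_c(x-R+ct)$ solves \eqref{ngp}. Let $\Psi_n$ be the solution with
datum $\Phi(0)U(0)$. The product $\Phi U$ solves \eqref{ngp} up to the error
\[
-2\Phi'U'+\Phi U(1-|\Phi|^2)(1-|U|^2),
\]
which tends to $0$ in $L^1((0,n),L^2)$ as $R\to\infty$ with $n$ fixed. Both $\Psi_n$ and
$\Phi U$ are bounded in $L^\infty$, with derivatives bounded in $L^2$, uniformly in $R$.
By Duhamel's formula and Gronwall's lemma, $(\Psi_n-\Phi U)(n)\to0$ in $L^2$, hence
uniformly, as $R\to\infty$. If $R=R_n\ge2n$ is chosen large enough, then
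$w_n=\Psi_n(\cdot+R_n-cn,n)$ satisfies \eqref{criterion}. Finally,
$d_A(\Psi_n(0),u_c(\cdot-R_n))\to0$. Indeed, the moduli agree, the derivatives differ by
$o(1)$ in $L^2$, and on $[-A,A]$ both functions tend to
$e^{2i\beta}\bar u_c(-\infty)=u_c(-\infty)$.
\end{proof}

\end{document}
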